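\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\Var{{\rm Var}}
\newcommand\Cov{{\rm Cov}}
\newcommand\ii{{\rm i}}

\begin{document}

\title{Super-fast rates in the central limit theorem for deterministic weighted sums of dependent variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider sums of dependent random variables with non-random weights. Assuming only strong mixing and moments, we prove Edgeworth expansions of any order in the Kolmogorov distance, provided that the weights approach zero somewhere in a regular way. No Cram\'er condition, Markov property or stationarity is required. The accuracy is governed by the mixing rate and by the order of the zero, through an exponent which we show to be optimal. For stationary sequences, every Lipschitz weight function $w$ with $\int w^3=0$ yields the rate $1/n$; this covers the least squares estimator of a linear trend. For martingale differences, we give explicit weights achieving the rate $(\log n)^2/n$ that Dedecker, Merlev\`ede and Peligrad obtained with random ones.
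\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be centered, square integrable random variables and let $w_1,\dots,w_n$ be real numbers. Set
\[
S=\sum_{k=1}^n w_kX_k,\qquad \sigma_n^2=\Var(S),\qquad
\Delta_n=\sup_{x\in\R}\big|\PP(S\le\sigma_nx)-\Phi(x)\big| ,
\]
where $\Phi$ is the standard normal distribution function, with density $\varphi$. With equal weights, skewness and lattice effects prevent $\Delta_n$ from being smaller than $n^{-1/2}$ in general. We ask when other weights do better for dependent variables.

For iid variables in ${\mathbb L}^4$, Klartag and Sodin \cite{KS} proved two results. First, $\Delta_n=O(1/n)$ for typical weights drawn uniformly on the sphere. Second, the same rate holds for explicit weights, such as the periodic sequence $1,\sqrt2,-1,-\sqrt2,\dots$ Bobkov \cite{Bo} added an Edgeworth correction to the first result. The fact that well spread weights can replace Cram\'er's condition for independent summands goes back at least to Albers, Bickel and van Zwet \cite{ABZ}.

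The result on random weights has been extended to dependent variables. Bobkov, Chistyakov and G\"otze \cite{BCG} obtained the average rate $(\log n)/n$ for symmetric isotropic vectors under a second order correlation condition, and Klartag \cite{Kl} recently proved the rate $1/n$ for log-concave vectors. Dedecker, Merlev\`ede and Peligrad \cite{DMP} reached $(\log n)^2/n$ for stationary martingale differences, and applied this to regression with a Gaussian design; see \cite{DMPS} for the non stationary case. These proofs control the characteristic function at high frequencies by averaging over the sphere. They therefore say nothing about a given design.

Much less is known without randomization. Under geometric strong mixing, Tikhomirov \cite{Ti} came within logarithmic factors of $n^{-1/2}$. For bounded stationary martingale differences, the bound recalled in \cite{DMP} is $n^{-1/3}$, from \cite{DMR}. To go below $n^{-1/2}$, G\"otze and Hipp \cite{GH} and Lahiri \cite{La} supplement mixing with an approximate Markov property and a conditional Cram\'er condition, which are hard to check. More recent expansions rely on the structure of Bernoulli shifts, Markov chains or dynamical systems \cite{JWZ,Ha}. To our knowledge, no bound of order $n^{-1/2-\epsilon}$ has been published for non-random weights under strong mixing alone.

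We show that neither randomization nor such structure is needed: it is enough that the weights \emph{vanish somewhere}. If the mixing coefficients are $O(m^{-a})$ and the weights have a zero of order $q$, then Edgeworth expansions are valid down to the accuracy $n^{-s}$ for every $s<s_0$, where
\begin{equation}\label{s0}
\frac1{s_0}=\frac1a+\frac2{2q+1}
\end{equation}
(Theorem \ref{main}). The exponent $s_0$ is optimal. Weights bounded away from zero, such as those of Klartag and Sodin, do not beat $n^{-1/2}$ under mixing alone (Proposition \ref{lower}). On the other hand, a smooth weight function which cancels the skewness must change sign. It thus has a zero, and the lattice effects disappear with the skewness.

The mechanism is the following. Given a frequency $u$, we find near the zero a stretch of indices on which each $uw_k$ is small, while $u^2$ times the variance of the partial sum is large. On this stretch $u$ acts as a low frequency, and the characteristic function decays. A decoupling inequality (Lemma \ref{dec}) shows that the rest of the sample cannot undo this decay. Its proof combines a telescoping in the spirit of Tikhomirov \cite{Ti} with the duplication of variables used in statistical mechanics (see e.g.\ \cite{Sy}). The resulting product formula is related to Heinrich's factorization for $m$-dependent variables \cite{He}.

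Throughout, $A\ll B$ and $A=O(B)$ mean $|A|\le CB$ with $C$ independent of $n$. We write $\varepsilon_n$ for a null sequence, which may change from line to line. Intervals of indices are subsets of $\{1,\dots,n\}$, and $S_I=\sum_{k\in I}w_kX_k$. The $r$-th cumulant is denoted by $\kappa_r$, and the generalized inverse of $y\mapsto\PP(|U|>y)$ by $Q_U$.

Section \ref{results} contains the main results. Section \ref{appli} applies them to smooth weights and Markov chains, to tapered sums and to linear regression. The main proofs are in Section \ref{proofs}.

\section{Normal approximation for deterministic weighted sums}

\subsection{Main results}\label{results}

The variables and the weights may depend on $n$. Let $Q:(0,1]\to[1,\infty)$ be a non increasing function such that $\PP(|X_k|>Q(x))\le x$ for all $k$ and $x$. Let $(\alpha(m))_{m\ge0}$ be a non increasing sequence with $\alpha(0)=1$ such that
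\[
|\PP(A\cap B)-\PP(A)\PP(B)|\le\alpha(m)
\]
whenever $A\in\sigma(X_j,j\le k)$ and $B\in\sigma(X_j,j\ge k+m)$. Neither $Q$ nor $\alpha$ depends on $n$. For an integer $p\ge3$ we use the condition
\[
\sum_{m\ge0}(m+1)^{p-2}\int_0^{\alpha(m)}Q^p(x)\,dx<\infty. \tag{$M_p$}
\]
This is the usual condition for Rosenthal's inequality \cite{Rio}. For iid variables it reduces to $\E|X_1|^p<\infty$. It always implies $\alpha(m)\ll m^{-(p-1)}$.

For $q>0$, we say that $(Z_q)$ holds with constant $K$ if $\max_k|w_k|\le K$, $\sigma_n^2\ge n/K$, and for every integer $m\in[K,n]$ there is an interval $I$ such that
\[
|I|\le m,\qquad \max_{k\in I}|w_k|\le K\Big(\frac mn\Big)^q,\qquad
\Var(S_I)\ge\frac mK\Big(\frac mn\Big)^{2q}. \tag{$Z_q$}
\]
The model case is $w_k=(k/n-x_0)^q$ with $x_0\in[0,1]$. Outside these intervals, the weights are only required to be bounded.

Put $\chi_r=\kappa_r(S)/\sigma_n^r$, and define the polynomials $P_j$ by
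\[
\exp\Big(\sum_{r=3}^p\frac{\chi_rz^r}{r!}\,y^{r-2}\Big)=\sum_{j\ge0}P_j(z)y^j .
\]
The Edgeworth expansion $\Psi_p$ is the distribution function of the signed measure with Fourier transform $\psi_p(t)=e^{-t^2/2}\sum_{j=0}^{p-2}P_j(\ii t)$. For instance, with the Hermite polynomials $H_j$,
\[
\Psi_4=\Phi-\Big(\frac{\chi_3}{6}H_2+\frac{\chi_4}{24}H_3+\frac{\chi_3^2}{72}H_5\Big)\varphi .
\]

\begin{Theorem}\label{main}
Let $p\ge3$ be an integer, $a\ge p-1$ and $q>0$. Assume that $(M_p)$ holds, that $\alpha(m)\le Km^{-a}$ for $m\ge1$, and that $(Z_q)$ holds with constant $K$. Let $0<s<s_0$, where $s_0$ is given by \eqref{s0}. Then
\begin{equation}\label{concl}
\sup_{x\in\R}\big|\PP(S\le\sigma_nx)-\Psi_p(x)\big|\le\varepsilon_n\,n^{-(p-2)/2}+Cn^{-s},
\end{equation}
where $C$ and the null sequence $(\varepsilon_n)$ depend only on $p,a,q,s,K,Q$ and $\alpha$.
\end{Theorem}

If $2q+1>2(p-1)(p-2)/p$, then $s_0>(p-2)/2$ already for $a=p-1$. Conditions $(M_p)$ and $(Z_q)$ alone then give the remainder $o(n^{-(p-2)/2})$. This is the remainder of the classical expansion for iid variables in ${\mathbb L}^p$ satisfying Cram\'er's condition.

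The next result shows that $s_0$ cannot be increased.

\begin{Proposition}\label{lower}
Let $a>0$, $q\ge0$, $p\ge3$, and define $s_0$ by \eqref{s0}. Assume that $\sum_kw_k^2>0$ and
\begin{equation}\label{spread}
\sum_{k\in I}w_k^2\ge\frac1K\Big(\frac{|I|}n\Big)^{2q+1}\sum_{k=1}^nw_k^2
\quad\text{for every interval $I$ with }|I|\ge n^{s_0/a}.
\end{equation}
Then there is a random vector $(X_1,\dots,X_n)$ with the following properties. Its density is at most twice the standard Gaussian density, its mixed moments up to order $p$ are the standard Gaussian ones, its mixing coefficients are at most $Cm^{-a}$, and $\Delta_n\ge c\,n^{-s_0}$. The constants $c,C>0$ depend only on $a,p,q,K$.
\end{Proposition}

For this vector $\Psi_p=\Phi$. If $a>p-1$ and $w_k=|k/n-x_0|^q$, it satisfies all the assumptions of Theorem \ref{main}. Weights with $|w_k|$ bounded above and below satisfy \eqref{spread} with $q=0$, and then $s_0<1/2$. So does, with probability tending to one, a uniform point of the sphere. Hence a typical random direction, although good for a law fixed in advance, is bad for some isotropic mixing law.

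Our last main result concerns the setting of \cite{DMP}, where no mixing is assumed. Let $(X_k)_{k\in\mathbb Z}$ be a strictly stationary sequence of martingale differences for a stationary filtration $({\cal F}_k)$, and write $\E_k=\E(\cdot|{\cal F}_k)$. For $v\ge1$, let $\gamma(v)$ be the supremum of $\|U(\E_0V-\E V)\|_1$ over the pairs
\[
U\in\{1,X_0,X_0X_{-i}\},\ V=X_v^2
\qquad\text{and}\qquad
U\in\{1,X_0\},\ V=X_vX_{v+i}^2\qquad(i\ge0).
\]
This is the coefficient of \cite{DMP}, except that the case $U=1$, $V=X_vX_{v+i}^2$ has been added. By Rio's covariance inequality, the mixing condition of \cite[Corollary 2.1]{DMP} still implies $\sum_v v\gamma(v)<\infty$.

\begin{Theorem}\label{mart}
Assume that $\E X_0^2=1$, $\E X_0^4<\infty$ and $\sum_{v\ge1}v\gamma(v)<\infty$. Then, for $n\ge2$ and the weights $w_k=(-1)^kn^{-k/n}$,
\[
\Delta_n\ll\frac{(\log n)^2}{n}.
\]
\end{Theorem}

Two questions are left open here. We do not treat the endpoint $s=s_0$ in Theorem \ref{main}. Also, the vector of Proposition \ref{lower} is not stationary, so a larger exponent may be possible within the stationary class.

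\subsection{Applications}\label{appli}

In this section $(X_k)_{k\in\mathbb Z}$ is centered and strictly stationary, and $Q=\max(1,Q_{X_0})$. We set
\[
\sigma^2(\omega)=\sum_{j\in\mathbb Z}\Cov(X_0,X_j)\cos(j\omega),\qquad\sigma^2=\sigma^2(0),
\]
and we let $c_r$ be the sum over $k_2,\dots,k_r\in\mathbb Z$ of the joint cumulants of $(X_0,X_{k_2},\dots,X_{k_r})$.

\subsubsection{Smooth weights and functions of Markov chains}

Let $q\ge1$ be an integer. We say that $w:[0,1]\to\R$ has a zero of order $q$ if $w\not\equiv0$ and, for some $D>0$ and $x_0\in[0,1]$, the function $w^{(q-1)}$ is $D$-Lipschitz and $|w(x)|\le D|x-x_0|^q$. No lower bound on $|w|$ near $x_0$ is required.

\begin{Lemma}\label{smooth}
Assume $(M_3)$. Let $\omega\in[0,\pi)$ be such that $\sigma^2(\omega)>0$, and let $w$ have a zero of order $q$. Then, for $n$ large, the weights $w_k=w(k/n)\cos(k\omega)$ satisfy $(Z_q)$. The constant $K$ depends on $w$ only through $D$ and a lower bound for $\|w\|_\infty$.
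\end{Lemma}

\noindent\textbf{Proof.} By $(M_3)$ and \eqref{rio} below, $\sum_j|j\,\Cov(X_0,X_j)|<\infty$. Let $I$ be an interval on which the supremum and the total variation of $k\mapsto w(k/n)$ are $O(\delta)$. By Abel summation,
\[
\sum_{k:\,k,k+j\in I}w_kw_{k+j}=c_\omega\cos(j\omega)\sum_{k\in I}w(k/n)^2+O\big(\delta^2(1+|j|)\big),
\]
with $c_\omega=1$ if $\omega=0$ and $c_\omega=1/2$ otherwise. Therefore
\begin{equation}\label{var}
\Var(S_I)=c_\omega\sigma^2(\omega)\sum_{k\in I}w(k/n)^2+O(\delta^2).
\end{equation}
In particular $\sigma_n^2\ge n/K$ for $n$ large.

Choose $h_0\in(0,1]$ with $Dh_0^q\le\|w\|_\infty$, and let $h=\min(h_0,m/(2n))$. The supremum of $|w|$ over a segment of length $h$ depends continuously on the segment. It is at most $Dh^q$ if the segment contains $x_0$, and at least $Dh^q$ if it contains a maximum point of $|w|$. So it equals $Dh^q$ on some segment $H$.

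On $H$, let $P$ be a Taylor polynomial of $w$ of degree less than $q$. Then $|w-P|\le Dh^q$ and $|w'-P'|\le Dh^{q-1}$ a.e. Markov's inequality for polynomials gives $|P'|\ll h^{q-1}$, so that $|w'|\ll h^{q-1}$ on $H$. Hence $|w|\ge Dh^q/2$ on a fixed proportion of $H$. Applying \eqref{var} to $I=\{k\ge1:k/n\in H\}$ with $\delta=h^q$ gives $(Z_q)$ as soon as $m\ge K$, for $K$ large enough. \qed

\begin{Corollary}\label{lip}
Assume that $\sigma^2>0$ and
\begin{equation}\label{four}
\sum_{m\ge1}m^2\int_0^{\alpha(m)}Q^4(x)\,dx<\infty,\qquad\alpha(m)\ll m^{-a}\ \text{ for some }a>3 .
\end{equation}
Let $w\not\equiv0$ be a Lipschitz function vanishing at some point of $[0,1]$, and let $w_k=w(k/n)$. Then $\sup_x|\PP(S\le\sigma_nx)-\Psi_4(x)|=o(1/n)$. If $c_3\int w^3\ne0$, then $\Delta_n$ is of exact order $n^{-1/2}$. Otherwise
\[
\lim_{n\to\infty}n\Delta_n=\frac{|c_4|\int w^4}{24\,\sigma^4(\int w^2)^2}\,\max_{x\in\R}|H_3(x)\varphi(x)| .
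\]
\end{Corollary}

\noindent\textbf{Proof.} For $q=1$ and $a>3$ we have $s_0>1$, so the first claim follows from Theorem \ref{main} and Lemma \ref{smooth}. By \eqref{cum} below, the joint cumulants of order four are summable. Those of order three remain summable after multiplication by the diameter of the index set. Since $w$ is Lipschitz, it follows that
\[
\kappa_3(S)=nc_3\int w^3+O(1),\qquad\kappa_4(S)=nc_4\int w^4+o(n).
\]
It remains to insert these estimates and \eqref{var} in $\Psi_4$. \qed

\medskip

If $\int w^3=0$, then $w$ necessarily vanishes somewhere, and so $\Delta_n\ll1/n$. Condition \eqref{four} holds if $X_0$ is bounded and $a>3$, or if $X_0\in{\mathbb L}^r$ with $r>4$ and $a>3r/(r-4)$.

For example, take a stationary, irreducible and aperiodic Markov chain on a countable space, whose return time to some state has a finite moment of order $r>4$. By \cite[Theorem 2]{Bol80}, $\sum_m m^{r-2}\alpha(m)<\infty$. Corollary \ref{lip} thus applies to every bounded centered function of the chain with $\sigma^2>0$, including lattice valued ones.

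\subsubsection{Tapered sums}

Multiplying the data by a function that vanishes at the ends of the sample is common practice in time series analysis. It turns out to improve the normal approximation.

\begin{Corollary}
Assume \eqref{four}. Let $\omega\in(0,\pi)\setminus\{2\pi/3\}$ be such that $\sigma^2(\omega)>0$, and let $w$ be as in Corollary \ref{lip}. For $w_k=w(k/n)\cos(k\omega)$, we have $\Delta_n\ll1/n$.
\end{Corollary}

\noindent\textbf{Proof.} The product $\cos(k\omega)\cos((k+i)\omega)\cos((k+j)\omega)$ is a bounded combination of $e^{\pm\ii k\omega}$ and $e^{\pm3\ii k\omega}$. Abel summation then gives $\kappa_3(S)=O(1)$, and we conclude as for Corollary \ref{lip}. \qed

\medskip

A flat taper, such as $\exp(-1/(x(1-x)))$, gives all orders in any dimension. For $\R^d$-valued variables, let $Z_n=\Cov(S)^{-1/2}S$. Define the signed measure $\Psi_p$ on $\R^d$ as before, with $\chi_rz^r$ replaced by $\kappa_r(\langle z,Z_n\rangle)$. Write $B^h$ for the closed $h$-neighborhood of a set $B$.

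\begin{Corollary}
Let $X_0$ be $\R^d$-valued with finite moments of all orders. Assume that $\alpha(m)\ll m^{-a}$ for every $a$, and that $\sum_j\Cov(X_0,X_j)$ is invertible. Let $w\not\equiv0$ be a $C^\infty$ function which vanishes at some point with all its derivatives, and let $w_k=w(k/n)$. Then, for every $p\ge3$ and $n$ large,
\[
\sup_{B\in\cal B}|\PP(Z_n\in B)-\Psi_p(B)|\ll n^{-(p-1)/2}
\]
for any class $\cal B$ of Borel sets on which $\int_{(\partial B)^h}e^{-|x|^2/4}dx\ll h$ uniformly. The convex sets form such a class \cite{BR}.
\end{Corollary}

\noindent\textbf{Proof.} Let $\mu$ be the law of $Z_n$, $h=n^{-p}$, $A=(3d+1)p$ and $p'=2A+2$. Put $\Psi=\Psi_{p'}$. The density of $\Psi$ is $O(e^{-|x|^2/4})$, and $\Psi-\Psi_p$ has total variation $O(n^{-(p-1)/2})$. It is thus enough to compare $\mu$ with $\Psi$.

The sequences $(\langle e,X_k\rangle)$, $|e|=1$, satisfy the assumptions of Theorem \ref{main} uniformly in $e$, with $a$ and $q$ as large as we wish. By the Fourier estimate \eqref{F} below, $|\hat\mu(\xi)-\hat\Psi(\xi)|\ll n^{-A}$ for $|\xi|\le n^A$.

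Let $\nu$ be the centered Gaussian law with covariance $h^4I_d$. By Fourier inversion, the density of $(\mu-\Psi)*\nu$ is $O(n^{-A}h^{-2d})$. By Chebyshev's inequality, its variation outside the ball of radius $1/h$ is $O(h^2)$. Its total variation is therefore $O(h)$. Since $\nu(|x|>h)\ll h^2$, we get
\[
\mu(B)\le\mu*\nu(B^h)+O(h)\le\Psi*\nu(B^h)+O(h)\le\Psi(B)+|\Psi|\big((\partial B)^{2h}\big)+O(h).
\]
The same bound for the complement of $B$ ends the proof. \qed

\subsubsection{Linear regression with a fixed design}

Consider the model $Y_k=\beta_0+\beta_1z(k/n)+X_k$, $1\le k\le n$, where $z$ is Lipschitz and not constant. Let $\bar z_n$ be the mean of the $z(k/n)$ and $w_k=z(k/n)-\bar z_n$. The least squares estimator of the slope satisfies
\[
T_n:=\sigma^{-1}\Big(\sum_{k=1}^nw_k^2\Big)^{1/2}(\hat\beta_1-\beta_1)
=\sigma^{-1}\Big(\sum_{k=1}^nw_k^2\Big)^{-1/2}S .
\]

\begin{Corollary}
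Assume \eqref{four} and $\sigma^2>0$. Then, for $n$ large,
\[
\sup_{x\in\R}\Big|\PP(T_n\le x)-\Phi(x)+\frac{\chi_3}{6}H_2(x)\varphi(x)\Big|\ll\frac1n .
\]
If $\int(z-\int z)^3=0$, in particular for the linear trend $z(x)=x$, then $\sup_x|\PP(T_n\le x)-\Phi(x)|\ll1/n$.
\end{Corollary}

\noindent\textbf{Proof.} The function $z-\bar z_n$ has a zero, and Lemma \ref{smooth} applies to it with a constant independent of $n$. Moreover $\bar z_n=\int z+O(1/n)$, and $\Var(T_n)=1+O(1/n)$ by \eqref{var}. We conclude as for Corollary \ref{lip}. \qed

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

Put $\mu=1-2s/(2q+1)$. The condition $s<s_0$ means that $\mu a>s$. Fix $\eta\in(0,1/8]$ so small that
\[
s':=\mu\big(a-(2a+2)\eta\big)>s .
\]
Fix also an integer $N$ with $N\eta\ge2\max(a,p)$, and let $R=2N+1$. We may assume that $n$ is large.

We use Rio's inequality \cite[Theorem 1.1]{Rio}. If the complex variables $U$ and $V$ are measurable with respect to two $\sigma$-algebras whose strong mixing coefficient is at most $\alpha$, then
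\begin{equation}\label{rio}
|\E(UV)-\E U\,\E V|\ll\int_0^{\alpha}Q_U(x)Q_V(x)\,dx .
\end{equation}
In particular, for any interval $I$,
\begin{equation}\label{varup}
\Var(S_I)\ll|I|\max_{k\in I}w_k^2 .
\end{equation}

The first step shows that the factor $e^{\ii uS_H}$ transmits almost no dependence across $H$ when $uS_H$ is small.

\begin{Lemma}\label{dec}
Let $H$ be an interval on which $|w_k|\le\delta$, and let $g=\lfloor|H|/R\rfloor$. Let $U,U_0$ be complex functions of the $X_k$ lying to the left of $H$, and $V,V_0$ complex functions of those lying to the right. Assume that $|U_0|=|V_0|=1$, and that $|U|$ and $|V|$ are bounded by products of $i$ and $j$ of the $|X_k|$ respectively, with $r=i+j\le p$. Let $W=U_0e^{\ii uS_H}V_0$. Then
\[
\big|\E(UVW)\E(W)-\E(UW)\E(VW)\big|\ll\int_0^{\alpha(g)}Q^r(x)\,dx+\big(u^2\delta^2|H|\big)^{N/2}.
\]
\end{Lemma}

\noindent\textbf{Proof.} For $g=0$ this follows from H\"older's inequality, so let $g\ge1$. Let $(X'_k)$ be an independent copy of $(X_k)$, and mark with a prime the quantities built from it. The mixing coefficients of the sequence $(X_k,X'_k)$ are at most $2\alpha(m)$; see \cite[Theorem 5.1]{Br}. The quantity to be bounded is half the modulus of
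\[
\E\big((U-U')(V-V')WW'\big).
\]
Split $H$ into consecutive intervals $H_1,\dots,H_R$ of length at least $g$, and put $D_l=\exp(\ii u(S_{H_l}+S'_{H_l}))-1$. Then $WW'=U_0U_0'V_0V_0'\prod_l(1+D_l)$, and
\begin{equation}\label{tele}
\prod_{l=1}^R(1+D_l)=\sum_{l=1}^RD_1\cdots D_{l-1}\prod_{l'>l}(1+D_{l'})+D_1\cdots D_R .
\end{equation}
The $l$-th term of the sum contributes $\E(\tilde U\tilde V)$, where
\[
\tilde U=(U-U')U_0U_0'D_1\cdots D_{l-1},\qquad
\tilde V=(V-V')V_0V_0'\prod_{l'>l}(1+D_{l'}).
\]
Exchanging the two copies changes the sign of $\tilde U$, so $\E\tilde U=0$. The variables $\tilde U$ and $\tilde V$ are separated by $H_l$. By a union bound, $Q_{U-U'}(x)\le2Q(x/(2p))^i$ and $Q_{V-V'}(x)\le2Q(x/(2p))^j$. Hence \eqref{rio} gives $|\E(\tilde U\tilde V)|\ll\int_0^{\alpha(g)}Q^r$.

As $|D_l|\le2$, the last term of \eqref{tele} contributes at most a constant times
\[
\E\big(|U-U'|\,|D_2|\,|D_4|\cdots|D_{2N}|\,|V-V'|\big).
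\]
Consecutive factors are separated by intervals of length at least $g$. We detach them one at a time by \eqref{rio}, each time with an error $O(\int_0^{\alpha(g)}Q^r)$. The remaining product of expectations is $O((u^2\delta^2|H|)^{N/2})$, because $\E|D_l|\ll|u|\delta|H|^{1/2}$ by \eqref{varup}. \qed

\medskip

We next expand $\phi_B(u)=\E e^{\ii uS_B}$ on short intervals $B$. For ${\bf k}=(k_1,\dots,k_r)$, let $\kappa({\bf k})$ be the joint cumulant of $X_{k_1},\dots,X_{k_r}$. Let $g({\bf k})$ be the largest difference between consecutive terms of the increasing rearrangement of $\bf k$. For $2\le r\le p$, an interval $I$ contains $O(|I|(g+1)^{r-2})$ tuples with $g({\bf k})=g$. Put
\[
b(g)=\int_0^{\alpha(\lfloor(g-1)_+/R\rfloor)}Q^p(x)\,dx .
\]
By $(M_p)$, $\sum_g(g+1)^{p-2}b(g)<\infty$.

\begin{Lemma}\label{local}
For $2\le r\le p$ and any $r$-tuple $\bf k$,
\begin{equation}\label{cum}
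|\kappa({\bf k})|\ll b(g({\bf k})).
\end{equation}
Moreover, let $m$ be large, and let $B$ be an interval with $|B|\le4m^{1-2\eta}$ on which $|w_k|\le\delta$. If $\tau=|u|\delta$ satisfies $m\tau^2\le m^\eta$, then $|\phi_B(u)-1|\le1/2$ and
\begin{equation}\label{loc}
\Big|\log\phi_B(u)-\sum_{r=2}^p\frac{(\ii u)^r}{r!}\kappa_r(S_B)\Big|\le\varepsilon_m|B|\tau^p .
\end{equation}
\end{Lemma}

\noindent\textbf{Proof.} For $|v|\le|u|$, \eqref{varup} gives $\|vS_B\|_2\ll m^{-\eta/2}$, so $|\phi_B(v)-1|\le1/2$. Let $\E^vY=\E(Ye^{\ii vS_B})/\phi_B(v)$. For a tuple $\bf k$ in $B$, define
\[
\kappa^v({\bf k})=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{P\in\pi}\E^v(X_P),\qquad X_P=\prod_{l\in P}X_{k_l},
\]
where $\pi$ runs over the partitions of $\{1,\dots,r\}$. Then $\kappa^0=\kappa$, and
\begin{equation}\label{der}
(\log\phi_B)^{(r)}(v)=\ii^r\sum_{{\bf k}\in B^r}w_{k_1}\cdots w_{k_r}\,\kappa^v({\bf k}).
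\end{equation}
All the moments $\E^v(X_P)$ are bounded.

If $g({\bf k})\ge1$, the largest gap splits the indices into a left and a right group. Let $P_-$ and $P_+$ be the corresponding parts of $P$. If every $\E^v(X_P)$ is replaced by $\E^v(X_{P_-})\E^v(X_{P_+})$, the expression defining $\kappa^v({\bf k})$ vanishes. This is the algebraic identity which makes mixed cumulants of independent groups vanish. The error in each replacement is bounded by Lemma \ref{dec}, with $H$ the interior of the gap and $W=e^{\ii vS_B}$. Thus
\[
|\kappa^v({\bf k})|\ll b(g({\bf k}))+\big(v^2\delta^2|B|\big)^{N/2},
\]
which is also clear when $g({\bf k})=0$. For $v=0$ the argument needs no restriction on $B$, and it proves \eqref{cum}. In general the last term is $O(m^{-\eta N/2})=O(m^{-p})$.

On the other hand, by the Hardy--Littlewood and Chebyshev inequalities,
\[
\E\big|X_P(e^{\ii vS_B}-1)\big|\ll\int_0^1Q(x/p)^p\min\big(1,m^{-\eta/2}x^{-1/2}\big)\,dx ,
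\]
which tends to zero as $m\to\infty$. Hence $|\kappa^v({\bf k})-\kappa({\bf k})|\le\varepsilon_m$ uniformly. Combining the two bounds,
\[
\sum_{{\bf k}\in B^p}|\kappa^v({\bf k})-\kappa({\bf k})|
\ll|B|\Big(\sum_{g\ge0}(g+1)^{p-2}\min(\varepsilon_m,b(g))+\frac1m\Big).
\]
The bracket tends to zero by dominated convergence. Now \eqref{loc} follows from \eqref{der} and Taylor's formula. \qed

\medskip

Inequality \eqref{cum} has two consequences, for $2\le r\le p$ and an interval $I$ on which $|w_k|\le\delta$. First,
\begin{equation}\label{cumI}
|\kappa_r(S_I)|\ll|I|\delta^r .
\end{equation}
Second, a tuple of diameter larger than $L$ has $g({\bf k})\ge L/p$. Such tuples therefore contribute at most
\begin{equation}\label{far}
\varepsilon_L\,|I|\,\delta^rL^{r-p}
\end{equation}
to $\kappa_r(S_I)$, in absolute value.

The next proposition is the core of the proof. In part (a), nothing is assumed on the weights outside $I$.

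\begin{Proposition}\label{core}
Let $I$ be an interval of large length $m$ on which $|w_k|\le\delta$. Assume that $\tau=|u|\delta$ satisfies $m\tau^2\le m^\eta$, and put $e_m=m^{-a+(2a+2)\eta}$.

{\rm(a)} We have $|\E e^{\ii uS}|\ll\exp(-u^2\Var(S_I)/2)+e_m$.

{\rm(b)} If $I=\{1,\dots,n\}$, then
\[
\E e^{\ii uS}=\exp\Big(\sum_{r=2}^p\frac{(\ii u)^r}{r!}\kappa_r(S)+\rho\Big)+O(e_n),
\qquad|\rho|\le\varepsilon_n\,n\big(\tau^p+\tau^2n^{-(p-2)/2}\big).
\]
\end{Proposition}

\noindent\textbf{Proof.} Let $L=\lfloor m^{1-2\eta}\rfloor\ge m^{1/2}$. Split $I$ into consecutive intervals $B_1,\dots,B_J$ with lengths in $[L,2L)$, so that $J\ll m^{2\eta}$. Put
\[
F_j=\E\exp\Big(\ii u\sum_{k\le\max B_j}w_kX_k\Big),\qquad
\lambda_j=\frac{\phi_{B_{j-1}\cup B_j}(u)}{\phi_{B_{j-1}}(u)} .
\]
Apply Lemma \ref{dec} with $H=B_{j-1}$, $U_0=V_0=1$, $r=0$,
\[
U=\exp\Big(\ii u\sum_{k<\min H}w_kX_k\Big),\qquad V=e^{\ii uS_{B_j}} .
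\]
Since $|\phi_{B_{j-1}}(u)|\ge1/2$, we obtain
\begin{equation}\label{step}
|F_j-\lambda_jF_{j-1}|\ll L^{-a}+m^{-\eta N/2}\ll m^{-a(1-2\eta)}\qquad(2\le j\le J).
\end{equation}

Let $I_j=B_j\cup\dots\cup B_J$ and $\Pi_j=\phi_{B_j}(u)\prod_{l>j}\lambda_l$. We apply \eqref{loc} to each factor of $\Pi_j$ and expand the cumulants. A tuple contained in one block, or in two adjacent blocks of $I_j$, is then counted exactly once. The other tuples of $I_j$ are not counted, and their diameter exceeds $L$. By \eqref{far},
\begin{equation}\label{Pi}
\Pi_j=\exp\Big(\sum_{r=2}^p\frac{(\ii u)^r}{r!}\kappa_r(S_{I_j})+\rho_j\Big),
\end{equation}
where
\[
|\rho_j|\le\varepsilon_m\,m\sum_{r=2}^p\tau^rL^{r-p}\le\varepsilon_m\,m\big(\tau^p+\tau^2m^{-(p-2)/2}\big).
\]
Since $m\tau^2\le m^{1/8}$, we have $m\tau^3\le1$ and $|\rho_j|\ll1$. With \eqref{cumI}, this gives
\[
|\Pi_j|\ll\exp(-u^2\Var(S_{I_j})/2).
\]
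In particular all the products $\prod_{l>j}\lambda_l$ are bounded. Iterating \eqref{step}, we get
\begin{equation}\label{FJ}
F_J=\frac{F_1}{\phi_{B_1}(u)}\,\Pi_1+O(e_m).
\end{equation}
If $I=\{1,\dots,n\}$, then $F_1=\phi_{B_1}(u)$ and $F_J=\E e^{\ii uS}$, so (b) follows from \eqref{Pi}.

For (a), apply Lemma \ref{dec} once more with $H=B_J$, taking for $U$ and $V$ the factors of $e^{\ii uS}$ to the left and to the right of $B_J$. This gives
\[
\phi_{B_J}(u)\,\E e^{\ii uS}=F_J\,\E\big(Ve^{\ii uS_{B_J}}\big)+O(e_m).
\]
Hence $|\E e^{\ii uS}|\le2|F_J|+O(e_m)$, and (a) follows from \eqref{FJ}. \qed

\medskip

We can now end the proof. By $(Z_q)$ and \eqref{varup}, $\sigma_n^2$ is of order $n$. By \eqref{cumI}, $|\chi_r|\ll n^{-(r-2)/2}$. Let $f(t)=\E e^{\ii tS/\sigma_n}$. We claim that
\begin{equation}\label{F}
|f(t)-\psi_p(t)|\le\varepsilon_n\,n^{-(p-2)/2}\,t^2e^{-t^2/4}+Cn^{-s'}\qquad\text{for }|t|\le n^s .
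\end{equation}
Put $u=t/\sigma_n$ and $T_0=n^{\mu\eta/4}$.

Suppose first that $|t|\le T_0$. Proposition \ref{core}(b) applies with $\delta=K$, and $e_n\le n^{-s'}$. Thus
\[
f(t)=e^{-t^2/2}\exp\Big(\sum_{r=3}^p\frac{\chi_r(\ii t)^r}{r!}+\rho\Big)+O(n^{-s'}),
\qquad|\rho|\le\varepsilon_nn^{-(p-2)/2}(t^2+|t|^p).
\]
In this range both $\rho$ and the sum over $r$ are bounded. Taylor's formula in the variable $y$ of the definition of the $P_j$ gives
\[
\Big|\exp\Big(\sum_{r=3}^p\frac{\chi_r(\ii t)^r}{r!}\Big)-\sum_{j=0}^{p-2}P_j(\ii t)\Big|
\ll n^{-(p-1)/2}\big(|t|^{p+1}+|t|^{3(p-1)}\big),
\]
and \eqref{F} follows.

Suppose now that $T_0\le|t|\le n^s$. Let
\[
m=\big\lceil n(T_0/|t|)^{2/(2q+1)}\big\rceil\in[n^\mu,n].
\]
Take the interval $I$ provided by $(Z_q)$, and $\delta=K(m/n)^q$. By \eqref{varup}, $|I|$ is of order $m$. Both $u^2\delta^2|I|$ and $u^2\Var(S_I)$ are of order
\[
t^2(m/n)^{2q+1}\asymp T_0^2\le m^{\eta/2}.
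\]
So Proposition \ref{core}(a) applies, and for some $c>0$,
\[
|f(t)|\ll e^{-cT_0^2}+m^{-a+(2a+2)\eta}\ll n^{-s'}.
\]
Since also $|\psi_p(t)|\ll e^{-T_0^2/4}$, the claim \eqref{F} is proved.

The derivative of $\Psi_p$ is bounded uniformly in $n$. Esseen's smoothing inequality \cite[Section XVI.3]{Fe} therefore gives
\[
\sup_x\big|\PP(S\le\sigma_nx)-\Psi_p(x)\big|\ll\int_0^{n^s}|f(t)-\psi_p(t)|\,\frac{dt}t+n^{-s}.
\]
We use $|f(t)-\psi_p(t)|\ll t$ for $t\le n^{-s}$, and \eqref{F} elsewhere. As $n^{-s'}\log n\ll n^{-s}$, this proves \eqref{concl}. \qed

\subsection{Proof of Proposition \ref{lower}}

Let $\theta$ be the unit vector proportional to $(w_1,\dots,w_n)$. Put $j=n^{s_0/a}$ and $h=n^{-s_0}$, so that
\[
h=j^{-a}=(j/n)^{q+1/2}
\]
by \eqref{s0}. Fix an integer $N>\max(p,2a)$. Let $g$ be the $N$-th derivative of a nonzero $C^\infty$ function supported in $[-1,1]$, scaled so that $|g|\le\varphi(1)$. Then $g$ is orthogonal to the polynomials of degree at most $p$. Let $\xi$ have the density $\varphi(x)+g(x/h)$, let $G$ be an independent standard Gaussian vector of $\R^n$, and set
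\[
X=G+(\xi-\langle G,\theta\rangle)\theta .
\]
The density of $X$ with respect to the law of $G$ is a function of $\langle x,\theta\rangle$, bounded by $2$. The moments of $X$ up to order $p$ are those of $G$. Since $S/\sigma_n=\xi$, we have $\Delta_n=h\sup_x|\int_{-\infty}^xg|$, which is the required lower bound.

It remains to estimate the mixing coefficients. Let $I$ be an interval of length $m-1$, and let $\rho^2=\sum_{k\in I}\theta_k^2$. Let $d_I$ be the total variation distance between the laws of $(X_k)_{k\notin I}$ and $(G_k)_{k\notin I}$. The coordinates of $G$ being independent, the mixing coefficient across $I$ is at most $3d_I$.

If $\rho=1$, then $d_I=0$. Otherwise, the ratio of the two densities depends only on $\sum_{k\notin I}\theta_kx_k$. So $d_I$ is the distance between the two laws of this sum. After division by $1-\rho^2$, these laws are the convolutions of the law of $\xi$ and of ${\cal N}(0,1)$ with ${\cal N}(0,\rho^2/(1-\rho^2))$. Integrating by parts $N$ times in the convolution of $g(\cdot/h)$ with this Gaussian law, we obtain
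\[
d_I\ll h\min\big(1,(h/\rho)^N\big).
\]
If $m-1<j$, then $d_I\ll j^{-a}\ll m^{-a}$. If $m-1\ge j$, then \eqref{spread} gives $h/\rho\ll(j/m)^{1/2}$, and $d_I\ll j^{-a}(j/m)^{N/2}\le m^{-a}$. \qed

\subsection{Proof of Theorem \ref{mart}}

We assume that $n$ is large and put $\lambda=(\log n)/n$. Let $\theta_k=w_k/\sigma_n$ for $1\le k\le n$, and $\theta_k=0$ for $k\le0$. Then $\sum_k\theta_k^2=1$, and $|\theta_k|$ is of order $\lambda^{1/2}e^{-\lambda k}$ for $k\ge1$. Since $\sum_vv\gamma(v)<\infty$, there is an integer $M\in[\lambda^{-1/2},2\lambda^{-1/2}]$ with $\gamma(M)\ll\lambda$.

Fix $t$ with $|t|\le n$, and set
\[
E_k=\exp\Big(\ii t\sum_{l\le k}\theta_lX_l\Big),\qquad f_k=\E E_k,\qquad
\tau_k=|t\theta_k|,\qquad d(v)=\E(X_0X_v^2).
\]
Note that $|d(v)|\le\gamma(v)$ for $v\ge1$. Define
\[
b_k=\frac{d(0)}6\,\theta_k^3+\frac{\theta_k^2}2\sum_{v=1}^{M-1}d(v)\theta_{k-v},\qquad
m_k=\exp\Big(-\frac{\tau_k^2}2-\ii t^3b_k\Big).
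\]
We first show that, for $1\le k\le n$,
\begin{equation}\label{onestep}
|f_k-m_kf_{k-1}|\ll\tau_k^4+\lambda\tau_k^2 .
\end{equation}
The expansion follows that of \cite[Section 3.1]{DMP}, cut off at distance $M$. The new point is to keep the damping factors $m_k$, as Bolthausen \cite{Bol82} does for smoothed indicator functions.

Write $\tau=\tau_k$. We may assume that $\tau\le1$, since \eqref{onestep} is trivial otherwise. For $k-2M\le l\le k$, we have $|t\theta_l|\le2\tau$. By the martingale property,
\begin{equation}\label{m1}
f_k-f_{k-1}=-\frac{\tau^2}2\E(X_k^2E_{k-1})-\frac{\ii t^3\theta_k^3}6\E(X_k^3E_{k-1})+O(\tau^4).
\end{equation}
Write $E_{k-1}=E_{k-M}+\sum_{v=1}^{M-1}(E_{k-v}-E_{k-v-1})$, and use
\[
|E_l-E_{l-1}-\ii t\theta_lX_lE_{l-1}|\le2\tau^2X_l^2,\qquad\E(X_lE_{l-1})=0 .
\]
By the definition of $\gamma$, we get
\begin{equation}\label{m2}
\E\big((X_k^2-1)E_{k-1}\big)=\sum_{v=1}^{M-1}\ii t\theta_{k-v}\,\E\big(X_{k-v}X_k^2E_{k-v-1}\big)+O(\tau^2+\lambda).
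\end{equation}

Now let $0\le v<M$, $l=k-v$ and $Y=X_lX_k^2-d(v)$. We have
\[
\E(YE_{l-1})=\E(YE_{l-M})+\sum_{i=1}^{M-1}\E\big(Y(E_{l-i}-E_{l-i-1})\big).
\]
The first term is at most $\gamma(M)\ll\lambda$ in modulus. Conditioning on ${\cal F}_{l-i}$ shows that the $i$-th term of the sum is $O(\tau\gamma(i))$. If $v\ge1$, it is also $O(\tau\gamma(v))$: the martingale property allows us to replace $X_k^2$ by $X_k^2-1$, and we then condition on ${\cal F}_l$. Moreover $|f_{l-1}-f_{k-1}|\ll v\tau^2$. Hence
\[
\E(X_k^3E_{k-1})=d(0)f_{k-1}+O(\lambda+\tau)
\]
and, for $v\ge1$,
\[
\E\big(X_lX_k^2E_{l-1}\big)=d(v)f_{k-1}+O\Big(\lambda+\tau\sum_{i\ge1}\min(\gamma(i),\gamma(v))+\tau^2v\gamma(v)\Big).
\]
We insert these estimates in \eqref{m2} and \eqref{m1}, using
\[
\sum_{i,v\ge1}\min(\gamma(i),\gamma(v))\le2\sum_{v\ge1}v\gamma(v),\qquad\tau M\lambda\le\tau^2+\lambda .
\]
This gives $f_k=(1-\tau^2/2-\ii t^3b_k)f_{k-1}+O(\tau^4+\lambda\tau^2)$. As $|t^3b_k|\ll\tau^3$, the bound \eqref{onestep} follows.

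Put $y_k=\tau_k^2/\lambda$. This is a geometric sequence with ratio $e^{-2\lambda}$, with $y_1\ll t^2$ and $y_n\ll1$. Therefore, for some $c,C>0$,
\[
\sum_{l=k+1}^n\tau_l^2=\frac{\tau_k^2-\tau_n^2}{e^{2\lambda}-1}\ge2cy_k-C .
\]
Iterating \eqref{onestep} and comparing the sum with an integral, we find
\[
\Big|f_n-\prod_{k=1}^nm_k\Big|\ll\lambda^2\sum_{k=1}^n(y_k^2+y_k)e^{-cy_k}\ll\lambda\min(1,t^2).
\]
Finally, $\prod_km_k=\exp(-t^2/2-\ii t^3\sum_kb_k)$, and
\[
b_k=\theta_k^3\Big(\frac{d(0)}6+\frac12\sum_{1\le v<\min(M,k)}(-e^\lambda)^vd(v)\Big).
\]
The bracket is bounded and has bounded variation in $k$. The $\theta_k^3$ alternate in sign and decrease in modulus. Abel summation thus gives $\sum_kb_k=O(\lambda^{3/2})$, so that
\[
|f_n-e^{-t^2/2}|\ll\lambda\min(1,t^2)\qquad\text{for }|t|\le n .
\]
By Esseen's inequality, $\Delta_n\ll\lambda\log n+1/n$, which is the desired bound. \qed

\begin{thebibliography}{99}

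\bibitem{ABZ} W. Albers, P. J. Bickel and W. R. van Zwet, Asymptotic expansions for the power of distribution free tests in the one-sample problem. \emph{Ann. Statist.} 4 (1976), 108--156.

\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao, \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.

\bibitem{Bo} S. G. Bobkov, Edgeworth corrections in randomized central limit theorems. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2256, Springer, 2020.

\bibitem{BCG} S. G. Bobkov, G. P. Chistyakov and F. G\"otze, Normal approximation for weighted sums under a second-order correlation condition. \emph{Ann. Probab.} 48 (2020), 1202--1219.

\bibitem{Bol80} E. Bolthausen, The Berry--Esseen theorem for functionals of discrete Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 54 (1980), 59--73.

\bibitem{Bol82} E. Bolthausen, Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.} 10 (1982), 672--688.

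\bibitem{Br} R. C. Bradley, Basic properties of strong mixing conditions. A survey and some open questions. \emph{Probab. Surv.} 2 (2005), 107--144.

\bibitem{DMP} J. Dedecker, F. Merlev\`ede and M. Peligrad, Rates in the central limit theorem for random projections of martingales. \emph{Ann. Appl. Probab.} 35 (2025), 564--589.

\bibitem{DMPS} J. Dedecker, F. Merlev\`ede, M. Peligrad and V. Sharma, On Berry Esseen type estimates for randomized martingales in the non stationary setting. arXiv:2505.07370.

\bibitem{DMR} J. Dedecker, F. Merlev\`ede and E. Rio, Quadratic transportation cost in the conditional central limit theorem for dependent sequences. \emph{Ann. H. Lebesgue} 6 (2023), 687--726.

\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem{GH} F. G\"otze and C. Hipp, Asymptotic expansions for sums of weakly dependent random vectors. \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983), 211--239.

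\bibitem{Ha} Y. Hafouta, Non-uniform Edgeworth expansions for weakly dependent random variables and their applications. arXiv:2511.06414.

\bibitem{He} L. Heinrich, A method for the derivation of limit theorems for sums of $m$-dependent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 60 (1982), 501--515.

\bibitem{JWZ} M. Jirak, W. B. Wu and O. Zhao, Sharp connections between Berry--Esseen characteristics and Edgeworth expansions for stationary processes. arXiv:2007.05717.

\bibitem{Kl} B. Klartag, Revisiting the Bobkov--Chistyakov--G\"otze theorem on approximately Gaussian marginals. arXiv:2610.16740.

\bibitem{KS} B. Klartag and S. Sodin, Variations on the Berry--Esseen theorem. \emph{Theory Probab. Appl.} 56 (2012), 403--419.

\bibitem{La} S. N. Lahiri, Asymptotic expansions for sums of random vectors under polynomial mixing rates. \emph{Sankhy\=a Ser. A} 58 (1996), 206--224.

\bibitem{Rio} E. Rio, \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer, 2017.

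\bibitem{Sy} G. S. Sylvester, Representations and inequalities for Ising model Ursell functions. \emph{Comm. Math. Phys.} 42 (1975), 209--220.

\bibitem{Ti} A. N. Tikhomirov, On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25 (1980), 790--809.

\end{thebibliography}

\end{document}
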